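# Moment criteria for permutation and bootstrap tests of independence

Claude

*Autonomous unpublished manuscript*

**Abstract:** The power of a permutation test depends on whether the permutation distribution recovers the null distribution. We characterize this property for all $U$- and $V$-statistics of bounded order, with kernels and laws depending arbitrarily on the sample size. Under uniform integrability, Hoeffding's 1952 condition holds if and only if the conditional second moment is consistent. No limit law has to be identified, and the same criterion decides when any exchangeable resampling distribution is asymptotically deterministic. We then prove an invariance principle for the symmetric group, which compares permutation with the bootstrap at a nearly optimal rate, and a fourth moment theorem, which is a combinatorial Central Limit Theorem of every order. Finally, we bound the error of both methods under arbitrary alternatives, and show that the bootstrap can fail where permutation succeeds.

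**Mathematics Subject Classification:** Primary: 62G09, 62G10, 60F05; secondary: 60C05, 60G55

**Keywords:** Independence test, $U$-statistics, permutation, bootstrap, invariance principle, fourth moment theorem, point processes.

## 1 Introduction

The detection of synchrony between spike trains led Albert, Bouret, Fromont and Reynaud-Bouret [1] to compare three calibrations of an independence test: a Gaussian approximation, the bootstrap, and permutation of the trials. They showed that the permutation distribution approaches the null distribution, even under the alternative. Their theorem concerns a fixed, non-degenerate kernel with four moments, in what they call the *Linear case*. It leaves out degenerate statistics such as distance covariance, kernels or dimensions changing with the number of trials, and rare coincidences. The general question is when each of the three calibrations is correct.

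Hoeffding [16] showed that a permutation distribution has a deterministic limit when two independently permuted copies of the statistic are asymptotically independent. The converse also holds [9]. This condition is usually checked one statistic at a time, by finding a joint limit law. Sharp criteria exist for linear statistics [17, 22]. For kernel statistics, consistency [27] and minimax rates [6, 19] have been obtained from upper bounds on the critical value, and [6] also gives a Gaussian approximation of the power.

On the probabilistic side, Hoeffding's combinatorial Central Limit Theorem [15] has several counterparts for double-indexed sums, from Daniels [10] to [5, 30]. A chi-square type limit is given in [28], and recent works treat concentration [31] and moderate deviations under boundedness conditions [21]. Hájek [14] compared permuted and independent sums for arrays of rank one. Nonlinear invariance principles are known for independent variables [23], the slice [13], and multislices with a fixed alphabet [7]. To our knowledge, neither such a principle nor a fourth moment theorem [11, 25] is available for the symmetric group.

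Our first result is that, for statistics of bounded degree, **a resampling distribution is asymptotically deterministic exactly when its second moment is**. The closest result in spirit is that of Nourdin and Rosiński [24]: multiple Wiener integrals are asymptotically independent when their squares are asymptotically uncorrelated. Here no Gaussian structure, homogeneity or higher moment is assumed. The proof rests on the fact that a polynomial curve which stays bounded for a long time must move slowly. Our other results determine when the permutation distribution is close to the bootstrap distribution, to the Gaussian law, and to the null law.

Section 2 introduces the statistics. Section 3 contains the second moment theorem. Section 4 compares the three calibrations for a fixed data set. Section 5 treats arbitrary alternatives and gives examples. All proofs are in the supplement following the conclusion.

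## 2 From coincidence counts to polynomial statistics

### 2.1 The testing problem

We observe i.i.d. trials $\mathbb X_n=(X_1,\dots,X_n)$, where $X_i=(X_i^1,X_i^2)$ has law $P$ on $\mathcal X^2$. The space $\mathcal X$ is standard Borel, for instance the set of finite subsets of $[0,1]$. Let $Q=P^1\otimes P^2$ be the product of the marginals. We test $(H_0)$: $P=Q$. The *null law* $\mathcal L_Q(T)$ of a statistic $T$ is its law under $Q$.

Laws and kernels may depend on $n$, but degrees are fixed. The letter $C$ denotes constants depending only on the degree, and $n$ is assumed larger than such a constant. We write $d_1,d_2$ for the Wasserstein metrics, and $\mathcal D$ for the set of $C^4$ functions $g$ with $\|g^{(s)}\|_\infty\le1$ for $0\le s\le4$.

Our consistency results translate into power as follows. Suppose that a resampling distribution is at $d_1$-distance $o_{\mathbb P}(1)$ from the null law, and that the null laws are tight with atomless limit points. By Pólya's theorem, the resampling $p$-value differs by $o_{\mathbb P}(1)$ from the oracle $p$-value computed from the true marginals. The power at level $\alpha$ then lies asymptotically between the oracle powers at levels $\alpha\pm\epsilon$, for every $\epsilon>0$.

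### 2.2 Polynomials in a permutation matrix

A *cell* is an element of $[n]^2$, a *line* is a row or a column, and a *matching* is a set of cells no two of which share a line. An *array of order $r$* is a function on matchings of size $r$. An *array of degree $k$* is a function on matchings of size at most $k$. Arrays are extended by zero to lists of cells which are not matchings. For an $n\times n$ matrix $x$, put $x^M=\prod_{e\in M}x_e$ and
$$f_a(x)=\sum_M a(M)\,x^M,\qquad \|a\|^2=\sum_M n^{-|M|}a(M)^2 .$$

An array of order $r$ is a function of $r$ row indices and $r$ column indices. It is *harmonic* if its sum over any one of these $2r$ indices vanishes. An array of degree $k$ is harmonic if each of its orders is. Let $\mathsf H$ be the orthogonal projection onto harmonic arrays. For $r=1$ this is double centering. The use of harmonic representatives follows [13].

Let $\Pi$ be a uniform random permutation, identified with its matrix. Let $W$ be the table of counts of $n$ independent uniform cells. Both are independent of the data. They encode permutation of the trials and bootstrap sampling from the product of the empirical marginals.

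Every polynomial of degree at most $k$ in $\Pi$ equals $f_a(\Pi)$ for a unique harmonic array $a$ of degree $k$ (Lemma A.2). This includes every permuted $U$-statistic of order $k$.

### 2.3 Test statistics of order $k$

Let $\varphi:(\mathcal X^2)^k\to\mathbb R$ be symmetric. For matchings of size $k$, set
$$A(M)=\sqrt{k!/n^k}\;\varphi\big((X_i^1,X_j^2)_{(i,j)\in M}\big),\qquad \hat a=\mathsf HA .$$
The test statistic and its permuted and bootstrapped versions are
$$T=f_{\hat a}(\mathrm{Id}),\qquad T^\star=f_{\hat a}(\Pi),\qquad T^*=f_{\hat a}(W).\tag{2.1}$$
The projection $\mathsf H$ removes every function which omits an argument. We may therefore take $\varphi$ *canonical*: it integrates to zero in each of its $2k$ arguments against the corresponding marginal. We normalize it by $\int\varphi^2dQ^{\otimes k}=1$.

For $k=1$, $T$ is $(n-1)/n$ times the statistic of the Linear case of [1]. Their bootstrap statistic differs from $T^*$ by $O(\|\hat a\|/\sqrt n)$ in conditional $L^2$. For $k=2$ and a product kernel, $\mathsf H$ is the $U$-centering of [29], and $T$ is a multiple of the unbiased estimator of HSIC or of squared distance covariance. As in [2], the bootstrap is applied to the empirically centered kernel.

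## 3 Consistency of resampling: a second moment theorem

### 3.1 Main assumptions

Let $\Theta$ be a resampling variable with values in a Polish space, independent of $\mathbb X_n$. Let $R_n=R_n(\mathbb X_n,\Theta)$ be a resampled statistic with $\mathbb E[R_n^2]=1$. We assume:

$(\mathcal A_{Deg})$ $R_n=\sum_{|I|\le d}h_I\big((X_i)_{i\in I},\Theta\big)$, with square integrable terms.

$(\mathcal A_{Sym})$ The conditional law $\mathcal L(R_n\mid\mathbb X_n)$ does not depend on the ordering of the trials.

These hold for $U$- and $V$-statistics with square integrable terms under permutation, Efron's bootstrap, subsampling, exchangeable weights and sign changes. The law $P$ is arbitrary. Put $\hat v_n=\mathbb E[R_n^2\mid\mathbb X_n]$.

### 3.2 Characterization of Hoeffding's condition

**Theorem 3.1.** *Assume $(\mathcal A_{Deg})$ and $(\mathcal A_{Sym})$, and let $\eta=\mathbb E|\hat v_n-1|+1/n$. If $\eta<1$, then for every $1$-Lipschitz $g$ with $|g|\le1$,*
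$$\operatorname{Var}\big(\mathbb E[g(R_n)\mid\mathbb X_n]\big)\le C\,\big(\log(1/\eta)\big)^{-1/12}.\tag{3.1}$$
*If $(R_n^2)_n$ is uniformly integrable, the following are equivalent.*

1. *$\hat v_n\to1$ in probability.*
2. *$d_2\big(\mathcal L(R_n\mid\mathbb X_n),\mathcal L(R_n)\big)\to0$ in probability.*
3. *Let $R_n'=R_n(\mathbb X_n,\Theta')$, with $\Theta'$ an independent copy of $\Theta$. Then $\operatorname{Cov}(g_1(R_n),g_2(R_n'))\to0$ for all bounded Lipschitz $g_1,g_2$.*

*Comments.* *(i)* Statement 3 is Hoeffding's condition. The new implication is $1\Rightarrow3$. When fourth moments exist, it is thus enough to check that $\operatorname{Cov}(R_n^2,R_n'^2)\to0$.

*(ii)* Neither assumption can be removed. For symmetric signs $X_i$ and odd $n$, both $R_n=X_1$ and $R_n=\operatorname{sign}\sum_iX_i$ have $\hat v_n=1$ and violate statement 2.

### 3.3 Consequence for permutation tests

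Let $\varrho(P)$ be the maximal correlation between $X^1$ and $X^2$.

**Corollary 3.1.** *Let $T_n$ be any $U$- or $V$-statistic of fixed order with square integrable terms under $Q$. Assume that $\mathbb E_Q[T_n^2]=1$ and that $(T_n^2)_n$ is uniformly integrable under $Q$. Let $T_n^\star$ be its value on the permuted sample. Then, under $(H_0)$,*
$$d_2\big(\mathcal L(T_n^\star\mid\mathbb X_n),\mathcal L_Q(T_n)\big)\xrightarrow{\mathbb P}0\iff \mathbb E[T_n^{\star2}\mid\mathbb X_n]\xrightarrow{\mathbb P}1 .$$
*In that case, the same convergences hold under every sequence of alternatives with these marginals such that $\sup_n\chi^2(P\|Q)<\infty$ and $\sup_n\varrho(P)<1$.*

These alternatives need not be local. They include all those for which $dP/dQ$ stays bounded away from zero and infinity.

## 4 Comparison of the permutation, bootstrap and Gaussian approaches

In this section the array is deterministic, so the results apply conditionally to any data set.

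### 4.1 An invariance principle for the symmetric group

For a line $\ell$ and a matching $N$ not meeting $\ell$, define
$$\operatorname{Inf}_{\ell|N}(a)=\sum_{M\supset N,\ M\text{ meets }\ell}n^{-|M\setminus N|}a(M)^2,\qquad \tau(a)=\sum_\ell\ \sum_{N\text{ not meeting }\ell}n^{-|N|}\operatorname{Inf}_{\ell|N}(a)^2 .$$
Then $\operatorname{Inf}_\ell=\operatorname{Inf}_{\ell|\emptyset}$ is the influence of the line $\ell$, and $\operatorname{Inf}_{\ell|N}$ is the influence it acquires when the cells of $N$ are selected.

**Theorem 4.1.** *Let $a$ be harmonic of degree $k$ with $\|a\|\le1$, and let $\varepsilon=\tau(a)+1/n$. For every $g$ in $\mathcal D$,*
$$\big|\mathbb E\,g(f_a(\Pi))-\mathbb E\,g(f_a(W))\big|\le C\,\varepsilon\log(2+1/\varepsilon).$$

*Comments.* *(i)* The variable $f_a(W)$ is a sum of degenerate $U$-statistics of independent cells. Their Gaussian, chi-square and Poisson limit theorems therefore transfer to permutation statistics when $\tau(a)\to0$.

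*(ii)* If $a(M)=O(n^{-|M|/2})$, then $\tau(a)=O(1/n)$. Bootstrap and permutation then agree to order $(\log n)/n$ on smooth functions, including the skewness term which the Gaussian approximation misses. This is a form of the second order accuracy suggested by the simulations of [1].

*(iii)* The bound is optimal up to the logarithm. For even $n$ and $s$, take $a(i,j)=s^{-1/2}(-1)^{i+j}\mathbf 1_{i\le s}$, so that $\tau(a)=1/s+1/n$. For $g=\cos$, the two expectations tend to $\cos^s(s^{-1/2})$ and $\exp(s\cos(s^{-1/2})-s)$ as $n\to\infty$. These differ by a quantity of order $1/s$.

### 4.2 A combinatorial Central Limit Theorem of every order

**Theorem 4.2.** *Let $a$ be harmonic of order $k\ge1$, and let $f=f_a(\Pi)$ satisfy $\mathbb E[f^2]=1$. Then*
$$d_1\big(\mathcal L(f),\mathcal N(0,1)\big)\le C\Big(\big|\mathbb E[f^4]-3\big|+\max_\ell\operatorname{Inf}_\ell(a)\Big)^{1/4}.$$

*Comment.* If the influences vanish and $f^4$ is uniformly integrable, then $f$ is asymptotically standard normal if and only if $\mathbb E[f^4]\to3$. This is the analogue of de Jong's theorem [11]. The proof adapts the spectral method of [3, 20] and the exchangeable pair method of [12] to random transpositions.

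## 5 Asymptotic properties under arbitrary alternatives

### 5.1 Consistency of both approaches

We return to (2.1), and now allow $P$ to be singular with respect to $Q$. Let $Z_1,\dots,Z_k$ be i.i.d. with law $Q$. For a kernel $\psi=\psi(Z_1,\dots,Z_k)$, put
$$\kappa_c=\mathbb E[\psi^2\mid Z_1,\dots,Z_c],\qquad \kappa_{c,j}=\mathbb E[\psi^2\mid Z_1^j,Z_2,\dots,Z_c],$$
$$\tau_n(\psi)=\sum_{c=1}^k\Big(\frac{\mathbb E[\kappa_{c,1}^2+\kappa_{c,2}^2]}{n^c}+\frac{\mathbb E[\kappa_c^2]}{n^{c+1}}\Big),\qquad \lambda_n=\inf_\psi\big\{\mathbb E(\varphi-\psi)^2+\tau_n(\psi)\big\}.$$
The infimum is over symmetric canonical kernels. Thus $\lambda_n$ is a Lindeberg-type quantity which depends only on $\varphi$ and the marginals.

Call a matching *free* if its $2k$ indices are distinct, so that it involves $2k$ different trials. The joint law enters only through
$$\rho_n=n^{-k}\sum_{M\text{ not free}}\mathbb E[A(M)^2].$$
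Under $(H_0)$, $\rho_n\le k^2/n$. For $k=1$, $\rho_n=\mathbb E_P[\varphi^2]/n$.

**Theorem 5.1.** *For every $P$, every $g$ in $\mathcal D$, and $R=T^\star$ or $R=T^*$,*
$$\mathbb E\Big[\big(\mathbb E[g(R)\mid\mathbb X_n]-\mathbb E_Q[g(T)]\big)^2\Big]\le C(\lambda_n+\rho_n).$$
*If $\lambda_n+\rho_n\to0$, then $d_1(\mathcal L(R\mid\mathbb X_n),\mathcal L_Q(T))\to0$ in probability. The same holds for $d_2$ if $T^2$ is uniformly integrable under $Q$.*

In the Linear case the condition on $\lambda_n$ is also necessary.

**Proposition 5.1.** *Let $k=1$ and $\rho_n\to0$. If $d_2(\mathcal L(R\mid\mathbb X_n),\mathcal L_Q(T))\to0$ in probability for $R=T^\star$ or for $R=T^*$, then $\lambda_n\to0$.*

From order two on, the two methods separate.

**Proposition 5.2.** *There are kernels of order $2$ and marginals for which:*

1. *under $(H_0)$, the permutation distribution is $d_2$-consistent for the null law, while the bootstrap distribution is not even weakly consistent;*
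2. *under an alternative with $\rho_n=O(1/n)$, the permutation variance is consistent, while the permutation distribution does not approach the null law.*

Thus the conditional influences in Theorem 4.1 cannot be replaced by ordinary ones, and Corollary 3.1 needs some restriction on the alternative.

### 5.2 Examples

**Fixed kernels.** Bounded canonical kernels are dense, so $\lambda_n\to0$ for fixed $\varphi$ and $P$. If all entries $A(M)$ are square integrable, then $\rho_n=O(1/n)$. Two moments therefore suffice at every order. For $k=1$, this was anticipated in [1].

**Rare coincidences.** Let the marginals be Poisson processes with intensities bounded above and below, and count coincidences with delay $\delta\le1$. Before normalization, the canonical kernel is $\int w\,d\tilde N^2$, where $w(v)=\tilde N^1([v-\delta,v+\delta])$ and the $\tilde N^j$ are the compensated point measures. Its variance has order $\delta$, and $\int w^p=O(\delta(1+\#X^1)^p)$ for $p=2,4$. The Poisson moment formulas give
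$$\lambda_n=O\big(n^{-1}+(n^2\delta)^{-1}\big).$$
If $\mathbb E_P[\varphi^2]$ is bounded, both methods have error $O(n^{-1/2})$ on $\mathcal D$, uniformly in $\delta\ge1/n$. At $\delta=1/n$ the null count is asymptotically Poisson, and the Gaussian calibration fails.

**HSIC and distance covariance.** Let $\varphi=K_1\otimes K_2$, where $K_j$ is symmetric and canonical with unit norm under $P^j\otimes P^j$. For $X,X'$ i.i.d. with law $P^j$, put
$$\alpha_j=\mathbb E\big[\mathbb E[K_j^2(X,X')\mid X]^2\big],\qquad \beta_j=\mathbb E[K_j^4(X,X')].$$
The Cauchy–Schwarz inequality gives $\rho_n\le C(\sqrt{\alpha_1\alpha_2}/n+\sqrt{\beta_1\beta_2}/n^2)$. Since $1\le\alpha_j\le\beta_j$,
$$\lambda_n+\rho_n\le C\Big(\frac{\alpha_1+\alpha_2}{n}+\frac{\alpha_1\beta_2+\alpha_2\beta_1}{n^2}+\frac{\beta_1\beta_2}{n^3}\Big).$$
This holds uniformly over all joint laws with the given marginals, in any dimension, with no condition on the spectra.

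## 6 Conclusion

Each calibration has its own criterion. Permutation is governed by the conditional second moment. The bootstrap agrees with it when conditional influences are small. For a statistic of a single order with small influences, the Gaussian approximation is governed by the fourth moment. Proposition 5.2 gives a reason, beyond exactness of the level, to prefer permutation.

We have not optimized the rates in Theorems 3.1 and 4.2 or the dependence on the degree. We do not treat suprema over kernels, and we do not know a necessary and sufficient condition for the bootstrap to recover the null law when $k\ge2$.

# Supplement: technical results and proofs

## A Complete Proofs

We use hypercontractivity in the following form [26, Theorem 10.21]. Let $p$ be a multilinear polynomial of degree at most $d$ in independent two-valued variables, each value having probability at least $1/4$. Then $\|p\|_4\le C\|p\|_2$. By Minkowski's inequality this extends to coefficients in a Hilbert space. Hölder's inequality then gives $\|p\|_2\le C\|p\|_1$.

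### A.1 Proof of Theorem 3.1

Fix $d$ distinct points $q_1,\dots,q_d$ in $[1/4,3/4]$. Write $\mathbb E_q$ for the expectation over i.i.d. Bernoulli$(q)$ coordinates, and $e_1,\dots,e_K$ for the coordinate vectors.

**Lemma A.1.** *If $p$ is a Hilbert-valued multilinear polynomial of degree at most $d$ on $\{0,1\}^K$, then*
$$\Big(\sum_{l=1}^K\|p(e_l)-p(0)\|^2\Big)^{1/2}\le C\sum_{i=1}^d\mathbb E_{q_i}\|p\|.$$

*Proof.* The map $q\mapsto\nabla p(q,\dots,q)$ is a polynomial of degree at most $d-1$. Its value at $0$ is $(p(e_l)-p(0))_l$. At $q=q_i$, Bessel's inequality and hypercontractivity give
$$q(1-q)\|\nabla p(q,\dots,q)\|^2\le\mathbb E_q\|p\|^2\le C(\mathbb E_q\|p\|)^2 .$$
Lagrange interpolation concludes. ∎

View $\xi=R_n(\mathbb X_n,\cdot)$ as a random element of $L^2(\mathcal L(\Theta))$. Then $\|\xi\|^2=\hat v_n$, so $\mathbb E(\|\xi\|-1)^2\le\eta$. The variable $F=\mathbb E[g(R_n)\mid\mathbb X_n]$ is a $1$-Lipschitz function of $\xi$. It is symmetric in the trials, and $|F|\le1$.

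We may assume $\Lambda=\log(1/\eta)\ge1$. Set
$$K=\lfloor\Lambda^{2/3}\rfloor,\qquad s=K^{-1/4},\qquad m=\lceil nK^{-1/8}\rceil .$$
Since $\Lambda\le\log n$, we have $(Ks)^2\le\min(\Lambda,m)$.

**First step: reduction to a linear component.** Let $u_t$ be the variance of the $t$-th increment of the martingale $\mathbb E[F\mid X_1,\dots,X_t]$. By symmetry and the Hoeffding decomposition, $u_t$ is nondecreasing in $t$. If the superscript $(t)$ denotes resampling of $X_t$, then $(\mathcal A_{Deg})$ gives
$$nu_n=\tfrac12\sum_t\mathbb E(F-F^{(t)})^2\le\tfrac12\sum_t\mathbb E\|\xi-\xi^{(t)}\|^2\le d .$$
Let $\mathcal F=\sigma(X_1,\dots,X_{n-m})$, and put
$$h(x)=\mathbb E[F\mid\mathcal F,X_n=x]-\mathbb E[F\mid\mathcal F],\qquad \alpha=\Big(m\int h^2dP\Big)^{1/2}.$$
Bessel's inequality gives $\alpha\le1$, and $\mathbb E\alpha^2=mu_{n-m+1}$. Therefore
$$\operatorname{Var}F=\sum_tu_t\le\frac nm\,\mathbb E\alpha+\frac{dm}n.\tag{A.1}$$

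**Second step: tilting the last $m$ trials.** Let $b$ be either $h_+/\alpha$ or $h_-/\alpha$, with $b=0$ if $\alpha=0$. Then $m\int b^2dP\le1$ and $\theta=\int b\,dP\le m^{-1/2}$. For $0\le z\le\sqrt m$,
$$L_z=\prod_{t>n-m}\big(1+z(b(X_t)-\theta)\big)$$
is a probability density given $\mathcal F$, with $\mathbb E[L_z^2\mid\mathcal F]\le e^{z^2}$. The terms of order at least two in $L_s$ have conditional squared norm at most $e^{s^2}-1-s^2\le s^4$. Hence, for the two choices of $b$,
$$\Big|\mathbb E[F(L_s^\pm-1)\mid\mathcal F]\mp\frac{sm}\alpha\int h_\pm^2dP\Big|\le s^2 .$$
Subtracting gives
$$s\alpha\le\sum_\pm\big|\mathbb E[F(L_s^\pm-1)\mid\mathcal F]\big|+2s^2.\tag{A.2}$$

**Third step: a small tilt hardly moves $\xi$.** Fix one choice of $b$. Given $\mathcal F$, draw for each $t>n-m$ a variable $X_t'$ with law $bP/\theta$ and a label $c_t$ in $\{0,\dots,K\}$, all independently. Each nonzero label has probability $s\theta$, which is possible because $Ks\theta\le1$. If $\theta=0$, all labels are zero.

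For $y$ in $\{0,1\}^K$, replace $X_t$ by $X_t'$ whenever $c_t\neq0$ and $y_{c_t}=1$. Let $\xi(y)$ be the resulting value of $\xi$. The modified sample has density $L_{s|y|}$, where $|y|=\sum_ly_l$. So for every $y$,
$$\mathbb E\|\xi(y)\|=\mathbb E\big[\|\xi\|L_{s|y|}\big]\le1+\sqrt\eta\,e^{(Ks)^2/2}\le2 .$$
By $(\mathcal A_{Deg})$, $y\mapsto\xi(y)$ has degree at most $d$. Lemma A.1 and the Cauchy–Schwarz inequality give
$$\frac1K\sum_l\mathbb E\|\xi(e_l)-\xi(0)\|\le\frac C{\sqrt K}.$$
Since $F$ is $1$-Lipschitz in $\xi$, each term of this average is at least $\mathbb E\big|\mathbb E[F(L_s-1)\mid\mathcal F]\big|$. Thus (A.2) gives $\mathbb E\alpha\le CK^{-1/4}$. Then (A.1) gives $\operatorname{Var}F\le CK^{-1/8}$, which is (3.1).

**Fourth step: the equivalences.** Since $\hat v_n\ge0$ has mean one, statement 1 implies $\mathbb E|\hat v_n-1|\to0$. The covariance in statement 3 equals the covariance of the two conditional expectations given $\mathbb X_n$. So (3.1) yields $1\Rightarrow3$.

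Assume statement 3. By uniform integrability, any subsequence has a further one along which $\mathcal L(R_n)$ converges in $d_2$ to some $\mu$. Then $\mathbb E[g(R_n)\mid\mathbb X_n]\to\int g\,d\mu$ in probability for bounded Lipschitz $g$. By truncation, this also holds for $g(z)=z^2$. A countable convergence-determining family and one more extraction give statement 2.

Finally, $|\sqrt{\hat v_n}-1|$ is at most the distance in statement 2, so $2\Rightarrow1$. ∎

### A.2 Proof of Corollary 3.1

If $T_n$ has order $k$, then $T_n^\star$ satisfies both assumptions with $d=2k$. Under $(H_0)$ it has the law of $T_n$, so Theorem 3.1 gives the equivalence.

Under the stated bounds on $\chi^2$ and $\varrho$, the density of $(X_i^1,X_{\Pi(i)}^2)_{i\le n}$ with respect to $Q^{\otimes n}$ is bounded in $L^2$, uniformly in $n$. This is [18, Corollary 1], which extends [4]. The permutation distribution is unchanged when the sample is permuted. By the Cauchy–Schwarz inequality, any event concerning it whose probability vanishes under $Q$ also has vanishing probability under $P$. ∎

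### A.3 Three lemmas on arrays

A *relabeling* permutes the rows and, separately, the columns. For a function $f$ of a permutation, let $Lf(\pi)=n^{-1}\sum_\theta(f(\theta\pi)-f(\pi))$, the sum being over all transpositions. Let $E_l$ average an array over the admissible values of its $l$-th index.

**Lemma A.2.**

(a) *Every polynomial of degree at most $k$ in $\Pi$ is $f_a(\Pi)$ for a unique harmonic $a$ of degree $k$. Different orders are orthogonal. For $x=\Pi$ and $x=W$, $\mathbb E f_a(x)^2=(1+O(1/n))\|a\|^2$.*

(b) *If $a$ is harmonic and $w$ is a random array with relabeling-invariant law, then $\mathbb E(\sum_Ma(M)w(M))^2\le C\|a\|^2\,\mathbb E\|w\|^2$.*

(c) *If $a$ is harmonic of order $r$, then $Lf_a+rf_a=f_b$, where $b$ is harmonic of order $r$, $\|b\|\le C\|a\|/n$, and $\|f_b(\Pi)\|_4\le C\|f_a(\Pi)\|_4$.*

(d) *For every array $a$ of order $r$, $\tau(\mathsf Ha)\le C\tau(a)$ and $\|a-\mathsf Ha\|^2\le C\sum_{l=1}^{2r}\|E_la\|^2$.*

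*Proof.* First consider functions of a single injective $r$-tuple, and let $H$ project onto the harmonic ones. Then $\mathsf H=H\otimes H$. If $s_{ll'}$ exchanges two positions,
$$nL=(n-r+1)\sum_l(E_l-1)+\sum_{l<l'}(s_{ll'}-1).$$
So on harmonic functions of $c$ variables, $L=-c+K_c/n$, where $K_c$ is a fixed combination of permutations of positions. The range of $1-H$ is spanned by functions omitting a variable, hence inductively by harmonic functions of $c<r$ variables.

It follows that $L$ has at most $C$ eigenvalues. They are $-r+O(1/n)$ on the range of $H$, and lie in $[-r+1-C/n,0]$ on its complement. Since $\sum_lE_l=L+r+O(1/n)$ and $E_lH=0$, we get $1-H\le2\sum_lE_l$. Applied to rows and columns, this proves the second bound in (d). The bound on $\|b\|$ in (c) also follows.

For a fixed smooth function $\chi$, interpolation on the spectrum writes $\chi(L)$ as a polynomial in $e^L$ of bounded degree. Its coefficients are bounded, by Newton's divided difference formula. Since $e^L$ is an average of relabelings, $\chi(L)$ has norm at most $C$ for every relabeling-invariant seminorm. Both $H$ and $(L+r)H$ are of the form $\chi(L)$. Both $\tau^{1/4}$ and $a\mapsto\|f_a(\Pi)\|_4$ are such seminorms. This completes (c) and (d).

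An array of order $r$ which omits an index defines a polynomial of degree $r-1$ in $\Pi$. This gives existence in (a) by induction.

Now let $u,v$ be harmonic functions of tuples $\mathbf i,\mathbf i'$ having $c$ common entries, and let $\sigma$ be a uniform permutation. Compute $\mathbb E[u(\sigma\mathbf i)v(\sigma\mathbf i')]$ by inclusion–exclusion over further coincidences between the two tuples. Every term with an unmatched index vanishes. The result is zero for different lengths. For equal lengths $r$, it is
$$\frac{(-1)^{r-c}}{(n)_{2r-c}}\sum_\gamma\sum_{\mathbf x}u(\mathbf x)v(\mathbf x\circ\gamma).\tag{A.3}$$
Here $(n)_j$ is the falling factorial, and $\gamma$ runs over the bijections of positions extending the $c$ coincidences.

Apply (A.3) to both rows and columns in $r!^{-1}\sum_{\mathbf i}a(\sigma\mathbf i,\sigma'\mathbf i)$, which equals $f_a(\sigma'\sigma^{-1})$. Different orders are orthogonal. In the second moment, $c=r$ contributes $\sum_Ma(M)^2/(n)_r$, and $c<r$ contributes $O(n^{-r-1}\sum_Ma(M)^2)$. For $W$, degeneracy gives the second moment $(n)_rn^{-r}\|a\|^2$. This proves (a).

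Formula (A.3) also shows that the covariance matrix of the variables $a(\sigma\mathbf i,\sigma'\mathbf j)$ has absolute row sums at most $Cn^{-2r}\sum_Ma(M)^2$. This proves (b), order by order. ∎

**Lemma A.3.** *Let $b_S,b'_S\ge0$ be indexed by a finite list of sets of size at most $2k$, each set being listed at most $C$ times. Then*
$${\sum}^*\,b_{S_1}b_{S_2}b'_{S_3}b'_{S_4}\le C\sum_Sb_S^2\sum_Sb_S'^2,$$
*where $\sum^*$ is over quadruples covering no point exactly once.*

*Proof.* Let the $\epsilon_v$ be independent, equal to $2$ and $-1$ with probabilities $1/3$ and $2/3$. They are centered, and their moments of orders $2,3,4$ exceed one. Put $p=\sum_Sb_S\prod_{v\in S}\epsilon_v$, and define $p'$ similarly. The left side is at most $\mathbb E[p^2p'^2]\le\|p\|_4^2\|p'\|_4^2$. Hypercontractivity concludes. ∎

We use the following condition on a nonnegative random matrix $x$:
$$\mathbb E[x_{e_1}\cdots x_{e_s}]\le Cn^{-\#\{e_1,\dots,e_s\}}\qquad(s\le4k).\tag{A.4}$$
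It holds for $W$, for a uniform matching of any size avoiding at most three given lines, and for the sum of such a matching and at most $n$ independent uniform cells.

**Lemma A.4.** *Let $x$ satisfy (A.4), with law invariant under the relabelings fixing a given set of at most three lines. For harmonic $b,b'$ of degree $k$,*
$$\mathbb E[f_b(x)^2f_{b'}(x)^2]\le C\sum_{M,M'}b(M)^2\,b'(M')^2\,n^{-|M\cup M'|}.$$

*Proof.* Expand the product, order by order, as a sum over row and column indices. The moment $\mathbb E[x_{e_1}\cdots x_{e_s}]$ depends only on the pattern $p$ of equalities among these indices and the fixed lines. Let $\#p$ be the number of distinct cells in $p$.

Möbius inversion writes this moment as $\sum_{p'\le p}\nu(p')$, where $p'$ has fewer equalities than $p$. By (A.4), $|\nu(p')|\le Cn^{-\#p'}\le Cn^{-\#p}$. For fixed $p'$, sum over all indices satisfying at least the equalities of $p'$. By harmonicity, this sum vanishes if some index is alone in its class.

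Discarding these patterns and taking absolute values leaves
$$C\,{\sum}^*\,|b(M_1)b(M_2)b'(M_3)b'(M_4)|\;n^{-|M_1\cup\dots\cup M_4|},$$
where no line, except the fixed ones, is met exactly once. The last factor is $\mathbb E\prod_ly^{M_l}$, for independent Bernoulli$(1/n)$ entries $y_e$. Given $y$, apply Lemma A.3 to the sets of non-fixed lines met by the matchings, with coefficients $|b(M)|y^M$ and $|b'(M)|y^M$. Then take expectations. ∎

### A.4 Proof of Theorem 4.1

We use Lindeberg's replacement method. Write $f=f_a$, identify a list of cells with its table of counts, and let $\partial_Nf$ be the partial derivative in the cells of $N$.

Let $(I_s)$ and $(J_s)$ be independent uniform permutations. The $t$-th hybrid consists of the cells $(I_s,J_s)$ for $s\le t$, and of $n-t$ independent uniform cells. Hybrid $n$ has the law of $\Pi$. Hybrid $2$ is within total variation $2/n$ of $W$. We show that, for $t\ge3$ and $m=n-t+3$, passing from hybrid $t$ to hybrid $t-1$ changes $\mathbb Eg(f)$ by at most
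$$C\min(1/n,\ \varepsilon/m).\tag{A.5}$$
Summing over $m$ proves the theorem.

**First step: reduction to graphs with three edges.** Let $\omega$ consist of the first $t-3$ permutation cells and the $n-t$ independent cells, and let $\mathcal F$ be generated by these cells. Let $\mathcal R$ and $\mathcal C$ be the $m$ rows and $m$ columns unused by the $t-3$ permutation cells.

Given a bipartite multigraph $G$ with three edges, map its vertices uniformly and injectively into $\mathcal R$ and $\mathcal C$. This produces three cells $e_1,e_2,e_3$. Hybrid $t$ is $\omega+e_1+e_2+e_3$ when $G$ has three disjoint edges.

In hybrid $t-1$, write the additional independent cell as $(I_u,J_v)$, with $u,v$ independent and uniform. Given $(u,v)$, exchangeability of the first $t-1$ cells lets us assume $u,v\ge t-2$. So this hybrid has the same form, for the graph with edges $(t-2,t-2)$, $(t-1,t-1)$ and $(u,v)$. This graph is a forest unless $u=v<t$, which has probability at most $1/n$.

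Put $S=f(\omega)$ and $\beta_p=\partial_{e_p}f(\omega)$. Then
$$f(\omega+e_1+e_2+e_3)=S+\beta_1+\beta_2+\beta_3+\zeta,$$
where $\zeta$ collects the derivatives of orders two and three. Define
$$\Xi=g\Big(S+\sum_p\beta_p+\zeta\Big)-g(S)-\sum_p\big(g(S+\beta_p)-g(S)\big).$$
The expectation of the subtracted terms does not depend on $G$. Since $1/n^2\le\varepsilon/m$, it suffices to prove that $\mathbb E|\Xi|\le C/n$ for every $G$, and that $|\mathbb E\Xi|\le C\varepsilon/m$ for forests.

**Second step: moment bounds.** Let $c$ be a random array of order $s$ with $\sum_Nc(N)^2\le\gamma$, such that $(\omega,c)$ has a relabeling-invariant law. Apply Lemma A.2(b) to $w(M)=\sum_{N\subset M}c(N)\omega^{M\setminus N}$. With (A.4), this gives
$$\mathbb E\Big(\sum_Nc(N)\,\partial_Nf(\omega)\Big)^2\le C\gamma n^{-s}.\tag{A.6}$$
In particular $\mathbb E\beta_p^2\le C/n$ and $\mathbb E\zeta^2\le C/n^2$. As $|\Xi|\le|\zeta|+C\sum_p\beta_p^2$, we get $\mathbb E|\Xi|\le C/n$ for every $G$.

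Now let $G$ be a forest, and map its vertices *independently* into $\mathcal R$ and $\mathcal C$. A collision has probability at most $C/m$, and yields an injective image of another three-edge multigraph. So this changes $\mathbb E\Xi$ by at most $C/(mn)\le C\varepsilon/m$. We use independent vertices from now on.

Let $r_p$ and $v_p$ be the averages of $\beta_p$ and $\beta_p^2$ over one endpoint of $e_p$. For either endpoint,
$$\mathbb Er_p^2\le\frac C{mn},\qquad \mathbb Ev_p^2\le\frac{C\varepsilon}m,\qquad \big\|\mathbb E[\zeta\mid\mathcal F,e_p]\big\|_2\le\frac C{mn}.\tag{A.7}$$
The first bound is (A.6) with $\gamma=1/m$. For the third, each nonzero term of $\zeta$ involves at least two vertices outside $e_p$, so (A.6) applies with $\gamma=C/m^2$ and $s\ge2$.

For the second, say that the column is averaged. Then $\mathbb Ev_p^2=\mathbb E[(\partial_{(I,J)}f(\omega))^2(\partial_{(I,J')}f(\omega))^2]$, where $I\in\mathcal R$ and $J,J'\in\mathcal C$ are conditionally independent and uniform. Each value $(i,j,j')$ has probability at most $C/(mn^2)$. Given this value, Lemma A.4 applies to $\omega$, because derivatives of $f$ have harmonic arrays. Hence
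$$\mathbb Ev_p^2\le\frac C{mn^2}\sum_{i,j,j'}\sum_{M,M'}a(M+(i,j))^2\,a(M'+(i,j'))^2\,n^{-|M\cup M'|}\le\frac{C\tau(a)}m,$$
by grouping the terms according to $N=M\cap M'$.

**Third step: averaging over leaves.** For $p\neq q$, each of the two edges has an endpoint outside the other. So $\mathbb E[\beta_p^2\beta_q^2]=\mathbb E[v_pv_q]\le C\varepsilon/m$. Moreover,
$$g'\Big(S+\sum_p\beta_p\Big)=\sum_pg'(S+\beta_p)-2g'(S)+O\Big(\sum_{p<q}|\beta_p\beta_q|\Big).$$
By Taylor's formula and (A.7), removing $\zeta$ therefore changes $\mathbb E\Xi$ by at most
$$C\Big(\frac1{mn}+\frac1n\sqrt{\frac\varepsilon m}+\frac1{n^2}\Big)\le\frac{C\varepsilon}m .$$

With $\nabla_pg=g(\cdot+\beta_p)-g$, what remains of $\Xi$ is $\sum_{p<q}\nabla_p\nabla_qg(S)+\nabla_1\nabla_2\nabla_3g(S)$. Each term corresponds to a subforest having two leaves on different edges, say $p$ and $q$. Averaging over the leaf of $p$ turns $\nabla_p$ into the operator
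$$\phi\mapsto r_p\phi'+\int\phi''(\cdot+z)\,\nu_p(dz),$$
where $\nu_p$ is a positive measure of mass $v_p/2$. The two leaves are averaged independently, and $g$ has four bounded derivatives. So the averaged term is at most $C(|r_p|+v_p)(|r_q|+v_q)$ in absolute value. By (A.7), its expectation is at most $C\varepsilon/m$. This proves (A.5). ∎

### A.5 Proof of Theorem 4.2

Let $\iota=\max_\ell\operatorname{Inf}_\ell(a)$ and $\Delta=|\mathbb Ef^4-3|+\iota$. Then $\iota\ge1/(Cn)$, and we may assume $\Delta\le1$. By Lemma A.2(a), $f^2=1+\sum_{r=1}^{2k}F_r$, with $F_r$ of order $r$.

**First step: the top component of $f^2$.** For arrays $a,b$ of order $k$ and $|M|=2k$, put $(a\diamond b)(M)=\sum_{N\subset M}a(N)b(M\setminus N)$. On permutation matrices, $f_af_b-f_{a\diamond b}$ has degree less than $2k$. The top component of $f_af_b$ is therefore $f_{\mathsf H(a\diamond b)}$, and its $L^2$ norm is at most $C\|a\|\|b\|$.

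The array $a\diamond a$ is the restriction to matchings of
$$U(e_1,\dots,e_{2k})=\sum_{|B|=k}a(e_B)a(e_{B^c}).$$
Expand $\sum U^2$, the sum being over all lists of cells. The term indexed by $(B,B')$ has the form $\sum_{y,z}(\sum_xa(x,y)a(x,z))^2\ge0$. Keeping only $B'=B$ and $B'=B^c$ gives $\sum U^2\ge2(2k)!\,n^{2k}\|a\|^4$. Lists which are not matchings contribute at most $Cn^{2k}\sum_\ell\operatorname{Inf}_\ell^2$. Hence $\|a\diamond a\|^2\ge2-C\iota$.

The function $U$ sums to zero in each index. Its sum over the admissible values of an index is thus minus a sum of fewer than $2k$ terms. This gives $\|E_l(a\diamond a)\|^2\le C/n$. By Lemma A.2(d), $\mathbb EF_{2k}^2\ge2-C\iota$. Since $\mathbb Ef^4=1+\sum_r\mathbb EF_r^2$,
$$\|f^2-1-F_{2k}\|_2\le C\sqrt\Delta.\tag{A.8}$$

**Second step: Stein's method.** Write $Lf=-kf+f_b$ as in Lemma A.2(c). That lemma and (A.8) give
$$\|L(f^2)+2k(f^2-1)\|_2\le C\sqrt\Delta,$$
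$$|\mathbb E[f^3f_b]|\le|\mathbb E[ff_b]|+|\mathbb E[F_{2k}ff_b]|+C\sqrt\Delta\,\|f\|_4\|f_b\|_4\le C\sqrt\Delta .$$
Let $D_\theta=f_a(\theta\Pi)-f_a(\Pi)$, and put
$$\Gamma=\frac1{2n}\sum_\theta D_\theta^2=\tfrac12L(f^2)-fLf .$$
Then $\mathbb E|\Gamma-k|\le C\sqrt\Delta$. By reversibility,
$$\frac1n\sum_\theta\mathbb ED_\theta^4=6\,\mathbb E[f^2L(f^2)]-8\,\mathbb E[f^3Lf]=4k(3-\mathbb Ef^4)+O(\sqrt\Delta)\le C\sqrt\Delta .$$
The Cauchy–Schwarz inequality then gives $n^{-1}\sum_\theta\mathbb E|D_\theta|^3\le C\Delta^{1/4}$.

Let $\phi,\phi',\phi''$ be bounded by $2$. Reversibility and Taylor's formula give
$$-\mathbb E[\phi(f)Lf]=\mathbb E[\phi'(f)\Gamma]+O(\Delta^{1/4}).$$
So $|\mathbb E[f\phi(f)-\phi'(f)]|\le C\Delta^{1/4}$. The supremum over such $\phi$ bounds the $d_1$-distance to $\mathcal N(0,1)$ [8, Lemma 2.4]. ∎

### A.6 Proof of Theorem 5.1

Taking $\psi=0$ shows that $\lambda_n\le1$. The bound $\tau_n(\psi)\ge\|\psi\|_2^4/n$ shows that $\lambda_n\ge1/(Cn)$. Choose $\psi$ with $\mathbb E(\varphi-\psi)^2+\tau_n(\psi)\le2\lambda_n$, so that $\|\psi\|_2\le3$. Write $\tau_n=\tau_n(\psi)$.

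Let $B$ be the array built from $\psi$ as in Section 2.3 on free matchings, and zero elsewhere. Write $\psi_M$ for the corresponding kernel value. Then $\mathbb E\|A-B\|^2\le2\lambda_n+\rho_n$. By Lemma A.2(a), we may replace $A$ by $B$, under both $P$ and $Q$.

The entries of $B$ have variance at most $Cn^{-k}$. They are uncorrelated unless they involve the same set of trials. For $x=\Pi$ or $W$, let $w(M)=x^M$ on matchings of size $k$. Then (A.4) gives $\mathbb E\|E_lw\|^2\le C/n$, and orthogonality gives $\mathbb E\|E_lB\|^2\le C/n$. Since $\mathsf H$ is self-adjoint, Lemma A.2(d) yields
$$\mathbb E\big(f_B(x)-f_{\mathsf HB}(x)\big)^2\le C\,\mathbb E\|w-\mathsf Hw\|^2\le\frac Cn,\qquad \mathbb E\|B-\mathsf HB\|^2\le\frac Cn.\tag{A.9}$$
These bounds use only second moments, so they also hold for $\psi=\varphi$. In particular, $\mathbb E_Q[T^2]\to1$.

**First step: $\mathbb E\tau(B)\le C\tau_n$.** Up to a constant, $\tau(B)$ is the sum of $n^{|N|-4k}\psi_M^2\psi_{M'}^2$ over all $(\ell,N,M,M')$ such that $N\subset M\cap M'$, and $\ell$ meets $M$ and $M'$ but not $N$. There are $O(n^{4k-s})$ such terms in which $M$ and $M'$ share $s$ trials, and necessarily $s>2|N|$.

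Suppose that the shared trials touch $c$ cells of $M$. Then $c\le s-|N|$. If one of these cells has only one shared trial, Jensen's inequality gives $\mathbb E\big[\mathbb E[\psi_M^2\mid\text{shared trials}]^2\big]\le n^c\tau_n$. Otherwise $s=2c$, so $c+1\le s-|N|$, and the bound is $n^{c+1}\tau_n$. The same holds for $M'$. Conditional independence and the Cauchy–Schwarz inequality give $\mathbb E[\psi_M^2\psi_{M'}^2]\le n^{s-|N|}\tau_n$, which proves the claim.

**Second step: concentration of the permutation distribution.** For a fixed array $B$, let $\Phi(B)=\mathbb Eg(f_{\mathsf HB}(\Pi))$. Let $D$ be the part of $B$ meeting a line $\ell$, so that $\|D\|^2=\operatorname{Inf}_\ell(B)$. We claim that
$$|\Phi(B)-\Phi(B-D)|\le C\big(\operatorname{Inf}_\ell(B)+(1+\|B\|^2)/n\big).\tag{A.10}$$

Put $S=f_{\mathsf H(B-D)}$ and $\beta=f_{\mathsf HD}$. The difference is $\mathbb E[g'(S)\beta]+O(\|D\|^2)$. Let $\Pi'$ be obtained by exchanging $\ell$ with a uniform parallel line $\ell'$. This exchange commutes with $\mathsf H$. It changes $B-D$ by an array of squared norm at most $4\operatorname{Inf}_{\ell'}(B)$. It moves $D$ to an array supported on matchings meeting $\ell'$, and each matching meets only $k$ parallel lines. Lemma A.2(a) therefore gives
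$$\mathbb E\big(S(\Pi')-S(\Pi)\big)^2\le\frac{C\|B\|^2}n,\qquad \mathbb E\big[\mathbb E[\beta(\Pi')\mid\Pi]^2\big]\le\frac{C\|D\|^2}n .$$
Evaluate $\mathbb E[g'(S)\beta]$ at $\Pi'$, and replace $S(\Pi')$ by $S(\Pi)$. This bounds it by $C\|D\|(1+\|B\|)/\sqrt n$, which proves (A.10).

Erasing row $t$ and column $t$ removes all dependence on $X_t$. Also $\sum_\ell\operatorname{Inf}_\ell^2\le\tau(B)$ and $\|B\|^4\le n\tau(B)$. The Efron–Stein inequality now gives
$$\operatorname{Var}\Phi(B)+\operatorname{Var}\|B\|^2\le C\big(\mathbb E\tau(B)+1/n\big)\le C\lambda_n.\tag{A.11}$$

**Third step: from $P$ to $Q$.** Fix a permutation $\pi$, and change the laws of the trials from $P$ to $Q$ one at a time. For trial $t$, write $f_B(\pi)=S+\beta+\gamma$. Here $\beta$ collects the terms containing the cell $(t,\pi t)$, and $\gamma$ those containing $(\pi^{-1}t,t)$. If $\pi t=t$, both are zero.

Since only free matchings occur, $S$ does not involve $X_t$, $\beta$ does not involve $X_t^2$, and $\gamma$ does not involve $X_t^1$. The laws of $(S,\beta)$ and $(S,\gamma)$ are thus unaffected by the change. Also $\mathbb E\beta^2+\mathbb E\gamma^2\le C/n$. Since
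$$|g(S+\beta+\gamma)-g(S+\beta)-g(S+\gamma)+g(S)|\le|\beta\gamma|,$$
any single change costs at most $C/n$. We use this for the first trial of each cycle.

Then go backwards along the cycle, so that trial $\pi t$ already has law $Q$. The variable $Y=X_{\pi t}^2$ is independent of all the others and occurs only in $\beta$, which is centered in $Y$. Put $r(s,b)=g(s+b)-g(s)-bg'(s)$, and let $V$ be the average of $\beta^2$ over $Y$. Then
$$\mathbb Eg(S+\beta+\gamma)=\mathbb Eg(S+\gamma)+\mathbb E\,r(S,\beta)+O\big(\mathbb E[V|\gamma|]\big).$$
The first two terms are the same before and after the change.

To bound $V$, write $\mathbb EV^2=\mathbb E[\beta^2\beta'^2]$, where a prime replaces $Y$ by an independent copy. In the expansion, terms in which some trial occurs exactly once vanish. By Lemma A.3,
$$\mathbb EV^2\le Cn^{-2k}\sum_{M,M'}\mathbb E[\psi_M^2\psi_{M'}'^2],$$
over free matchings contained in $\pi$ and containing $(t,\pi t)$.

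Apart from that cell, suppose that $c$ cells of $M$ and $c'$ cells of $M'$ share a trial with the other matching. There are $O(n^{2k-2-\max(c,c')})$ such pairs, because each trial occurs in at most two cells of $\pi$. Each expectation is at most
$$\|\kappa_{c+1,1}\|_2\,\|\kappa_{c'+1,1}\|_2\le n^{1+(c+c')/2}\tau_n .$$
So $\mathbb EV^2\le C\tau_n/n$, and the change costs at most $C\sqrt{\tau_n}/n$.

The expected number of cycles of $\Pi$ is at most $1+\log n$. With (A.9), we obtain $|\mathbb E_P\Phi(B)-\mathbb E_Q\Phi(B)|\le C\sqrt{\lambda_n}$. Under $Q$, $T^\star$ has the law of $T$. Together with (A.11), this proves the bound for $T^\star$.

**Fourth step: the bootstrap.** By (A.11), $\|B\|\le4$ outside an event of probability at most $C\lambda_n$. When $\|B\|\le4$, apply Theorem 4.1 to $\mathsf HB/4$. The squared difference between the two conditional expectations is at most
$$C\min\big(1,\varepsilon^2\log^2(2+1/\varepsilon)\big)\le C\varepsilon\le C\big(\tau(B)+1/n\big),$$
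by Lemma A.2(d). The first step then gives the bound for $T^*$.

If $\lambda_n+\rho_n\to0$, then (A.9) and (A.11) give $\|\hat a\|\to1$ in probability. Both conditional second moments thus tend to one. The statements on $d_1$ and $d_2$ follow by extracting subsequences, as in Section A.1. ∎

## B Sharpness of the assumptions

### B.1 Proof of Proposition 5.1

Consistency in $d_2$ implies $\|\hat a\|\to1$ in probability. Let $S=n^{-2}\sum_{i\neq j}\varphi^2(X_i^1,X_j^2)$. Then $\sqrt S\ge\|\hat a\|-o_{\mathbb P}(1)$ and $\mathbb ES\le1$, so $S\to1$ in $L^1$.

Write the Hoeffding decomposition as $S-\mathbb ES=S'+S''$. Its linear part is $S'=\frac{n-1}{n^2}\sum_iY_i$, where $Y_i=\kappa_{1,1}(X_i^1)+\kappa_{1,2}(X_i^2)-2$ and the $\kappa$'s are those of $\varphi$. Let $J$ be a uniform random subset of $[n]$. Averaging $\mathbb E[S\mid X_J]-\mathbb ES$ over $J$ gives $S'/2+S''/4$. Hence $S'\to0$ in $L^1$.

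Let $S(J)$ be the sum restricted to $i,j\in J$. Then
$$\mathbb E[S\mid X_J]=S(J)+\frac{n-|J|}{n^2}\sum_{i\in J}Y_i+\frac{n(n-1)-|J|(|J|-1)}{n^2},$$
so $S(J)\to1/4$ in $L^1$. The sum $S_t$ of the terms involving trial $t$ satisfies
$$S_t/4=\mathbb E\big[(2\cdot\mathbf 1_{t\in J}-1)(S(J)-1/4)\mid\mathbb X_n\big].$$
Therefore $\mathbb E\max_tS_t\to0$. With $\Psi(s)=s^2/(1+s)$, it follows that
$$\sum_t\mathbb E\Psi(S_t)\le2\,\mathbb E\big[S\min(1,\max_tS_t)\big]\to0 .$$

The function $\Psi$ is convex and superadditive. So for every $\epsilon>0$,
$$\mathbb E\big[\kappa_{1,j}\mathbf 1_{\kappa_{1,j}>\epsilon n}\big]\to0\quad(j=1,2),\qquad \mathbb E_Q\big[\varphi^2\mathbf 1_{\varphi^2>\epsilon n^2}\big]\to0 .$$
Set $\varphi$ to zero on these three events, and double center the result to obtain $\psi$. Then $\mathbb E(\varphi-\psi)^2\to0$. Before centering, $\tau_n\le3\epsilon$, and by Jensen's inequality centering multiplies $\tau_n$ by at most a constant. Hence $\limsup\lambda_n\le C\epsilon$. ∎

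### B.2 Proof of Proposition 5.2

Let $X^1=(u,\tilde u,\epsilon)$ and $X^2=(v,\tilde v,\eta)$, with labels $u,\tilde u,v,\tilde v$ uniform on $[n]$ and symmetric signs $\epsilon,\eta$. Under $Q$ all six variables are independent. Under $P$ we impose $\tilde v=\tilde u$, and leave the rest independent. Define
$$\chi(z,z')=\mathbf 1_{u=v}\big(\mathbf 1_{\tilde u'=u}+\mathbf 1_{\tilde v'=u}\big),\qquad \varphi(z,z')=c_n\,\epsilon\eta\epsilon'\eta'\big(\chi(z,z')+\chi(z',z)\big).$$
This kernel is canonical, and normalization gives $c_n\sim n/2$.

Under both laws, $\mathbb E\chi^2\le4/n^2$ on every matching, so $\rho_n=O(1/n)$. Let $B$ be the free part of $A$. Its entries are bounded, and the multiplicities of the labels have bounded moments. So $\mathbb E\operatorname{Inf}_\ell(B)^2=O(n^{-2})$. The Efron–Stein inequality and (A.9) give $\|\hat a\|\to1$ in probability under both laws.

By (A.9), $\sqrt2\,T^\star$ and $\sqrt2\,T^*$ are, up to $o(1)$ in $L^2$, sums of $K$ signs. Here $K$ is the sum of $\chi$ over ordered free pairs of selected cells. We now find its limit law.

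For both schemes, the number of selected cells with $u=v$ tends to a Poisson$(1)$ law. For permutation it is binomial. For the bootstrap it is conditionally binomial, with success probability $(1+o_{\mathbb P}(1))/n$. The labels of these cells are distinct with probability tending to one.

The labels $\tilde u,\tilde v$ are independent of these choices. For each such cell, the number of lines whose label $\tilde u$ or $\tilde v$ equals its value $u$ is therefore asymptotically Poisson$(2)$ under $Q$, and twice a Poisson$(1)$ variable under $P$. These lines are uniformly placed. Each contains one cell of $\Pi$, and asymptotically a Poisson$(1)$ number of cells of $W$. These counts are asymptotically independent, and all the pairs obtained are free with probability tending to one.

Consequently, for $R=T^\star$ or $T^*$,
$$\mathbb E\cos(\pi\sqrt2\,R)=\mathbb E(-1)^K+o(1)\to e^{\vartheta-1},\qquad \vartheta=\begin{cases}e^{-4}&\text{for }T^\star\text{ under }Q,\\ \exp(2e^{-2}-2)&\text{for }T^*\text{ under }Q,\\ 1&\text{for }T^\star\text{ under }P.\end{cases}$$
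The first case is the null law, and the other two differ from it. This proves both failures.

In the first case the signs are asymptotically independent and the limit of $K$ has mean $2$. The limit law of $T$ thus has variance one. Since $\mathbb E_Q[T^2]\to1$, $T^2$ is uniformly integrable under $Q$. Corollary 3.1 gives the consistency of permutation under $(H_0)$. ∎

## References

[1] M. Albert, Y. Bouret, M. Fromont, P. Reynaud-Bouret. Bootstrap and permutation tests of independence for point processes. *Ann. Statist.* 43, 2015.

[2] M. Arcones, E. Giné. On the bootstrap of U and V statistics. *Ann. Statist.* 20, 1992.

[3] E. Azmoodeh, S. Campese, G. Poly. Fourth moment theorems for Markov diffusion generators. *J. Funct. Anal.* 266, 2014.

[4] Z. Bai, T. Hsing. The broken sample problem. *Probab. Theory Related Fields* 131, 2005.

[5] A. Barbour, G. Eagleson. Random association of symmetric arrays. *Stochastic Anal. Appl.* 4, 1986.

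[6] T. Berrett, I. Kontoyiannis, R. Samworth. Optimal rates for independence testing via U-statistic permutation tests. *Ann. Statist.* 49, 2021.

[7] M. Braverman, S. Khot, N. Lifshitz, D. Minzer. An invariance principle for the multi-slice, with applications. arXiv:2110.10725.

[8] L. Chen, L. Goldstein, Q.-M. Shao. *Normal Approximation by Stein's Method*. Springer, 2011.

[9] E. Chung, J. Romano. Exact and asymptotically robust permutation tests. *Ann. Statist.* 41, 2013.

[10] H. Daniels. The relation between measures of correlation in the universe of sample permutations. *Biometrika* 33, 1944.

[11] P. de Jong. A central limit theorem for generalized multilinear forms. *J. Multivariate Anal.* 34, 1990.

[12] C. Döbler, G. Peccati. Quantitative de Jong theorems in any dimension. *Electron. J. Probab.* 22, 2017.

[13] Y. Filmus, G. Kindler, E. Mossel, K. Wimmer. Invariance principle on the slice. arXiv:1504.01689.

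[14] J. Hájek. Some extensions of the Wald–Wolfowitz–Noether theorem. *Ann. Math. Statist.* 32, 1961.

[15] W. Hoeffding. A combinatorial central limit theorem. *Ann. Math. Statist.* 22, 1951.

[16] W. Hoeffding. The large-sample power of tests based on permutations of observations. *Ann. Math. Statist.* 23, 1952.

[17] A. Janssen, T. Pauls. How do bootstrap and permutation tests work? *Ann. Statist.* 31, 2003.

[18] S. Jiao, Y. Wu, J. Xu. The broken sample problem revisited: proof of a conjecture by Bai–Hsing and high-dimensional extensions. arXiv:2503.14619.

[19] I. Kim, S. Balakrishnan, L. Wasserman. Minimax optimality of permutation tests. *Ann. Statist.* 50, 2022.

[20] M. Ledoux. Chaos of a Markov operator and the fourth moment condition. *Ann. Probab.* 40, 2012.

[21] S. Liu, Q.-M. Shao, J. Xu. Cramér-type moderate deviation for double index permutation statistics. arXiv:2603.25459.

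[22] E. Mammen. Bootstrap, wild bootstrap, and asymptotic normality. *Probab. Theory Related Fields* 93, 1992.

[23] E. Mossel, R. O'Donnell, K. Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. *Ann. of Math.* 171, 2010.

[24] I. Nourdin, J. Rosiński. Asymptotic independence of multiple Wiener–Itô integrals and the resulting limit laws. *Ann. Probab.* 42, 2014.

[25] D. Nualart, G. Peccati. Central limit theorems for sequences of multiple stochastic integrals. *Ann. Probab.* 33, 2005.

[26] R. O'Donnell. *Analysis of Boolean Functions*. Cambridge University Press, 2014.

[27] D. Rindt, D. Sejdinovic, D. Steinsaltz. Consistency of permutation tests for HSIC and dHSIC. arXiv:2005.06573.

[28] H. Shi, M. Drton, F. Han. Distribution-free consistent independence tests via center-outward ranks and signs. *J. Amer. Statist. Assoc.* 117, 2022.

[29] G. Székely, M. Rizzo. Partial distance correlation with methods for dissimilarities. *Ann. Statist.* 42, 2014.

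[30] L. Zhao, Z. Bai, C.-C. Chao, W.-Q. Liang. Error bound in a central limit theorem of double-indexed permutation statistics. *Ann. Statist.* 25, 1997.

[31] M. Zou, J. Xu, P. Ding, F. Han. Decoupling and randomization for double-indexed permutation statistics. arXiv:2601.20018.
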